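\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The Wright--Mal\'ecot formula for long shared haplotypes in arbitrary heterogeneous landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forien, Ringbauer and Coop obtained a Wright--Mal\'ecot formula for the sharing of a haplotype segment of length $L$ in a spatial $\Lambda$-Fleming-Viot process whose parameters jump across a straight line. It requires a sampling distance $d$ of order $L^{-1/2}$ and a density much larger than $\log d$. We prove a formula that holds when dispersal and density are arbitrary measurable functions of position with bounded contrast. Its relative error tends to zero with $L$, uniformly in the landscape, the density and the two sampling locations. Earlier coalescence is accounted for by an effective coalescence rate, which solves a nonlocal Riccati equation. We also obtain the expected number of shared segments, with the same uniformity, and a diffusion formula valid at every density. For a straight interface we give the effective rate in closed form. It involves an exponent that lies strictly between $1$ and $2$ whenever the two dispersal rates differ.

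\textbf{Keywords:} population genetics, spatial $\Lambda$-Fleming-Viot process, identity by descent, heterogeneous media, heat kernel estimates.
\end{abstract}

\section{Introduction}

When offspring stay close to their parents, relatedness declines with geographic distance, and the shape of this decline carries information on dispersal and population density. In a homogeneous two-dimensional habitat it is described by the formula of Wright and Mal\'ecot \cite{Wright,Malecot,BDE}. If $\sigma^2$ is the dispersal variance, $\cN$ the density and $L$ the rate per lineage at which identity is destroyed, the probability of identity at distance $d$ is approximately
\begin{equation}\label{classical}
\frac{K_0(\sqrt{2L}\,d/\sigma)}{2\pi\sigma^2\cN+\frac12\log(1/L)+O(1)},
\end{equation}
where $K_0$ is a modified Bessel function. The logarithm is there because two lineages that meet are likely to have met before. Rigorous versions are known for the stepping stone model \cite{Sawyer}, for the spatial $\Lambda$-Fleming-Viot process (SLFV) of \cite{BEV} at high density \cite{Forien22}, and on a logarithmic scale for logistic branching random walks \cite{BDS}. These models are translation invariant, at least in law.

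If $L$ is the length of a genomic segment in Morgans, the same quantity governs the sharing of segments identical by descent (IBD), which is used to infer recent demography \cite{BEKV,RCB}. Real habitats are heterogeneous, and some inference methods fit a whole map of dispersal rates and densities \cite{MAPS}. Rigorous results for such habitats are scarcer. They include a one-dimensional random environment \cite{Forien19} and a high-density limit with varying population size \cite{FW}.

The work closest to ours is that of Forien, Ringbauer and Coop \cite{FRC}. They consider an SLFV with two sets of parameters, one on each side of a line, and with density of order $N$. Their Theorem~1 expresses the probability that a segment of length $L$ is IBD in terms of a skew diffusion, when the sampling locations are spread over a distance $d$. It assumes that
\[
d\to\infty,\qquad N/\log d\to\infty,\qquad d^2L\to\gamma\in(0,\infty),
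\]
and its proof also assumes an upper bound on the transition probabilities of a lineage.

In this paper we keep only the assumption $L\to0$. We also replace the two half-planes by an arbitrary measurable landscape of bounded contrast, with no regularity, stationarity or separation of scales. Theorem~\ref{thm:WM} gives the IBD probability with a vanishing relative error, for all densities and all pairs of sampling points. Theorem~\ref{thm:seg} gives the expected number of IBD segments. Theorem~\ref{thm:diff} deduces a diffusion formula for any measurable macroscopic landscape. It contains the formula of \cite{FRC}, and shows that the latter holds if and only if $N/\log d\to\infty$. Theorem~\ref{thm:half} gives a closed form for the two half-planes.

The denominator of \eqref{classical} comes from Mal\'ecot's renewal equation, which has no explicit solution without translation invariance. Our main step is to construct an approximate solution by letting the coalescence rate evolve with the time horizon. This is a spatially inhomogeneous version of the renormalisation of reaction rates familiar in physics \cite{Peliti}. A maximum principle then turns a small residual into a small relative error at all distances. The estimates for one lineage adapt methods of Nash \cite{Nash}, Davies \cite{Davies} and Widman \cite{Widman}; see \cite{SZ} for related results on lattices.

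Section~\ref{sec:model} contains the model and the statements, and Section~\ref{sec:disc} discusses their scope. The proofs are in the appendices.

\section{Model and theoretical results}\label{sec:model}

\subsection{Model and main assumptions}

Fix $0<r_0\le R$. A \emph{landscape} is a pair of Borel functions $r:\R^2\to[r_0,R]$ and $u:\R^2\to(0,1]$. Set
\[
B_y=B(y,r(y)),\quad V(y)=\pi r(y)^2,\quad \sigma^2(y)=\frac{r(y)^2}{2},\quad \cN(y)=\frac{2}{u(y)V(y)}.
\]
Time runs backwards. Reproduction events $(t,y)$ form a Poisson process of intensity $dt\,dy/(u(y)V(y))$. At an event, two parents are placed independently and uniformly in $B_y$, and each lineage in $B_y$ is \emph{involved} independently with probability $u(y)$. An involved lineage copies its chromosome $[0,G]$ from the parents. It starts with a uniformly chosen parent and switches at the points of its own unit-rate Poisson process of crossovers. The genome length $G$ is fixed.

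We shall mostly assume that, for a fixed $\upsilon_0\in(0,1]$ and an arbitrary $N\ge1$,
\begin{equation}\label{A}
\upsilon_0/N\le u(y)\le 1/N\qquad\text{for all }y.
\end{equation}
The model of \cite{FRC} is the case $(r,u)=(r_\alpha,\upsilon_\alpha/N)$ on $\HH_\alpha=\{y:\alpha y^{(1)}>0\}$, $\alpha\in\{+,-\}$. We assign the interface itself to $\HH_+$.

Unless otherwise stated, constants and error terms depend only on $r_0$ and $R$, and on $\upsilon_0$ when the lower bound in \eqref{A} is used. The positive constants $c,C$ may change from line to line.

\subsection{Segments of identity by descent}

Sample two individuals at $z=(x_1,x_2)$ and fix a segment of length $L$. Let $p_L(z)$ be the probability that the segment is IBD. This means that its two lineages coalesce, and that no crossover falls in it up to and including the coalescence event. Thus
\begin{equation}\label{laplace}
p_L(z)=\E_z[e^{-LJ}],
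\end{equation}
where $J$ is the total number of involvements of the two lineages at one locus, up to and including coalescence. We set $J=\infty$ if they never coalesce. As shown in \cite[Section~2.3]{FRC}, the number $N_{\ge L}$ of maximal IBD segments of length at least $L$ satisfies
\begin{equation}\label{count}
\E_z[N_{\ge L}]=p_L(z)-(G-L)\,\partial_Lp_L(z).
\end{equation}
Indeed, if the $L_i$ are the lengths of the maximal segments, then $(G-L)p_L=\E\sum_i(L_i-L)_+$.

\subsection{The motion of one lineage}

Let $b_y=\mathbf 1_{B_y}/V(y)$ and $\av{f}_y=\int b_yf$. A lineage $\xi_t$ jumps at rate $\lambda(x)=\int b_y(x)dy\in[c,C]$. When killed at the first crossover in the segment, it has generator
\[
\cL_Lf(x)=\int b_y(x)\big(e^{-L}\av{f}_y-f(x)\big)dy .
\]
Define
\[
k^L_t(x,y)=e^{-L}\,(e^{t\cL_L}b_y)(x),\qquad k_t=k^0_t .
\]
This is the density in $(t,y)$ of the events that involve a lineage started at $x$ and after which its segment is still unbroken. Put $\rho_t=\sqrt{1+t}$.

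\begin{lemma}\label{lem:heat}
There are $\delta\in(0,1/4]$, $c_0\in(0,1]$ and $t_0\ge1$ such that, for every landscape and all $L\in[0,1]$, $t\ge0$,
\begin{align}
k^L_t(x,y)&\le Ce^{-cLt}\rho_t^{-2}e^{-2|x-y|/\rho_t},\label{upper}\\
|k^L_t(x,y)-k^L_t(x',y')|&\le C\rho_t^{-2}\Big(\frac{1+|x-x'|+|y-y'|}{\rho_t}\Big)^{2\delta},\label{holder}\\
k^L_t(x,y)&\ge c/t\quad\text{if }t\ge t_0,\ Lt\le1,\ |x-y|\le c_0\sqrt t.\label{lower}
\end{align}
\end{lemma}

For a Borel function $\bar r:\R^2\to[r_0,R]$, let $\bar\sigma^2=\bar r^2/2$. Let $P_t$ be the semigroup of $\cA=\frac12\nabla\cdot\bar\sigma^2\nabla$, with kernel $q_t(x,y)$. By \cite{Nash,Aronson}, $q_t$ satisfies two-sided Gaussian bounds and is uniformly H\"older continuous for each $t>0$. For the two half-planes, $\cA$ imposes continuity of $\bar\sigma^2\partial_1f$ across the interface, and $P_t$ is the skew diffusion semigroup of \cite{FRC}.

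\begin{lemma}\label{lem:llt}
(i) Let $d_n\to\infty$ and $d_n^2L_n\to\gamma\in[0,\infty)$, and consider landscapes such that $r_n(d_n\,\cdot)\to\bar r$ locally in measure. Then, for each $t>0$,
\[
d_n^2\,k^{L_n}_{d_n^2t}(d_nx,d_ny)\to e^{-\gamma t}q_t(x,y)\quad\text{locally uniformly in }(x,y).
\]
(ii) For the two half-planes, with $\bar r=r$, we have $\sup_x\|k_t(x,\cdot)-q_t(x,\cdot)\|_1\le Ct^{-c}$ for $t\ge1$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:one}.

\subsection{Wright--Mal\'ecot approximation in an arbitrary landscape}

For a bounded Borel function $m\ge0$, set
\[
W_Lm(z)=\int_0^\infty\!\!\int k^L_t(x_1,y)k^L_t(x_2,y)\,m(y)\,dy\,dt,\qquad \tW_Lm=-\partial_L(W_Lm),
\]
where $m$ is held fixed in the derivative. The formula of \cite{FRC} is the diffusion limit of $W_L(1/\cN)$. We replace $1/\cN$ by the \emph{effective coalescence rate} $m_t$, defined by
\begin{equation}\label{flow}
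\partial_tm_t(y)=-m_t(y)\int k_t(y,y')^2\,m_t(y')\,dy',\qquad m_0=1/\cN .
\end{equation}
This is a locally Lipschitz equation in the space of bounded Borel functions. Its solution is positive and non-increasing in $t$, so it exists for all times.

\begin{theorem}\label{thm:WM}
There are $a>0$ and $C$ such that, for all $N\ge1$, all landscapes satisfying \eqref{A}, all $L\in(0,1]$ and all $z\in\R^2\times\R^2$,
\begin{equation}\label{main}
\left|\frac{W_Lm_{1/L}(z)}{p_L(z)}-1\right|\le\frac CN\Big(1+\frac{\log(1/L)}{N}\Big)^{-a}.
\end{equation}
If only $u\le1/N$ is assumed, the left-hand side is at most $C/N$.
\end{theorem}

The bound \eqref{main} tends to zero as $L\to0$, uniformly in $N$. It also tends to zero as $N\to\infty$, uniformly in $L$. To count segments we need the derivative in $L$, where an extra factor appears.

\begin{theorem}\label{thm:seg}
As $L\to0$, uniformly in $N\ge1$, in the landscapes satisfying \eqref{A} and in $z$,
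\[
-\partial_Lp_L(z)\sim(1-p_L(z))\,\tW_Lm_{1/L}(z),\qquad
\E_z[N_{\ge L}]\sim G\,(1-p_L(z))\,\tW_Lm_{1/L}(z).
\]
\end{theorem}

When the landscape varies on the scale $L^{-1/2}$, both formulas can be written in terms of the diffusion.

\begin{theorem}\label{thm:diff}
Let $\bar r:\R^2\to[r_0,R]$ and $\upsilon:\R^2\to[\upsilon_0,1]$ be Borel. Let $d_n\to\infty$ and $d_n^2L_n\to\gamma\in(0,\infty)$, and let $N_n\ge1$ be any sequence. Consider the landscapes $r_n=\bar r(\cdot/d_n)$, $u_n=\upsilon(\cdot/d_n)/N_n$, and put
\[
\cN_n^{\rm eff}(y)=\frac{2N_n/\upsilon(y)+\log d_n}{\pi\bar r(y)^2}.
\]
Then
\begin{align}
p_{L_n}(d_nz)&\sim\int_0^\infty\!\!\int e^{-2\gamma t}\,\frac{q_t(x_1,y)q_t(x_2,y)}{\cN_n^{\rm eff}(y)}\,dy\,dt,\label{diff1}\\
\frac{\E_{d_nz}[N_{\ge L_n}]}{1-p_{L_n}(d_nz)}&\sim2Gd_n^2\int_0^\infty\!\!\int te^{-2\gamma t}\,\frac{q_t(x_1,y)q_t(x_2,y)}{\cN_n^{\rm eff}(y)}\,dy\,dt.\label{diff2}
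\end{align}
The first holds locally uniformly on $\{x_1\ne x_2\}$, and the second locally uniformly on $\R^2\times\R^2$. If $x_1,x_2$ are drawn independently from bounded densities $\phi,\psi$, both hold for the averaged quantities, with numerator $P_t\phi(y)P_t\psi(y)$ and with $1-p_{L_n}$ replaced by $1$.
\end{theorem}

Theorem~1 of \cite{FRC} is the averaged form of \eqref{diff1} for the two half-planes, without the term $\log d_n$. This term can be dropped if and only if $\log d_n=o(N_n)$.

\subsection{The straight interface}

Now let $(r,u)=(r_\alpha,u_\alpha)$ on $\HH_\alpha$, with arbitrary $u_\pm\in(0,1]$. Put
\[
n_\alpha=\frac2{u_\alpha}=2\pi\sigma_\alpha^2\cN_\alpha,\qquad
\theta_\alpha=4\pi\sigma_\alpha^2\int_{\HH_\alpha}q_1(0,y)^2dy,\qquad\theta=\theta_++\theta_-.
\]
Let $S=\frac12\log(1/L)$, and write $[s]=\min(\max(s,0),S)$ for $s\in[-\infty,\infty)$. Define
\[
H(s)=\prod_{\alpha}\Big(\frac{n_\alpha+[s]}{n_\alpha+S}\Big)^{\theta_\alpha},\qquad
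\mu_\alpha(s)=\frac{2\pi\sigma_\alpha^2H(s)}{n_\alpha+[s]},
\]
and set $m^*(y)=\mu_\alpha(\log|y^{(1)}|)$ for $y\in\HH_\alpha$.

\begin{theorem}\label{thm:half}
Let $L\in(0,1]$ and $\eta=\|m^*\|_\infty$. Then $\eta\le C(1+S)^{-c}$, and $\eta\le C/(N+S)$ under \eqref{A}. For all $z$,
\begin{equation}\label{half1}
|W_Lm^*(z)/p_L(z)-1|\le C\eta .
\end{equation}
If $x_1\in\HH_\alpha$, $\ell=[\log|x_1-x_2|]$ and $s=\max(\ell,[\log|x_1^{(1)}|])$, then
\begin{equation}\label{half2}
p_L(z)=1-H(s)\,\frac{n_\alpha+\ell}{n_\alpha+s}+O(\eta).
\end{equation}
Finally, for fixed $u_\pm$ and $z$, we have $1-p_L(z)=(\log(1/L))^{-\theta+o(1)}$ as $L\to0$.
\end{theorem}

Under \eqref{A}, the order of the error in \eqref{half2} is sharp. Indeed, for $x_1=0$ and $|x_2|=L^{-1/2}$ the main term vanishes, while $p_L\asymp1/(N+S)$ by \eqref{diff1}.

\begin{proposition}\label{prop:theta}
With $\varrho_\alpha=\sigma_{-\alpha}^2/\sigma_\alpha^2$ and principal square roots,
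\begin{equation}\label{theta}
\theta_\alpha=\frac1\pi\int_\R\frac{d\omega}{\operatorname{Re}\sqrt{1+i\omega}\;\big|\sqrt{1+i\omega}+\sqrt{\varrho_\alpha^2+i\varrho_\alpha\omega}\big|^2}.
\end{equation}
If $r_+=r_-$ then $\theta=1$. Otherwise $1<\theta<2$.
\end{proposition}

\section{Discussion}\label{sec:disc}

In any landscape of bounded contrast, IBD sharing can be computed from the motion of a single lineage and from equation \eqref{flow}. If the correction for earlier coalescence is ignored, a fit to distant pairs targets $\cN^{\rm eff}$ instead of $\cN$. The difference is about $\log(1/L)/(4\pi\sigma^2(y))$, so variation in dispersal can be mistaken for variation in density. An interface also changes the order of magnitude of $1-p_L$ for nearby samples. Since $\theta>1$, this probability is asymptotically smaller than in either of the two homogeneous habitats.

Our results have some limits. We do not determine the best exponent $a$ in \eqref{main}. For $|x_1-x_2|\gg L^{-1/2}$ the formulas use the exact kernel $k^L$, and we do not claim that it can be replaced by $q$. The factor $1-p_L$ in Theorem~\ref{thm:seg} tends to $1$ for distant pairs or very large $N$, but in general Theorem~\ref{thm:WM} gives it only up to a vanishing additive error.

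\appendix

\section{Wright--Mal\'ecot formula}\label{app:WM}

Throughout the appendices, $T=1/L$ and
\[
\Gamma_t(x)=\rho_t^{-2}e^{-|x|/\rho_t},\qquad K_tm(y)=\int_0^t\!\!\int k_s(y,y')^2m(y')\,dy'ds .
\]
From \eqref{upper}, and from the geometric mean of \eqref{upper} and \eqref{holder}, we get
\begin{align}
k^L_t(x_1,y)k^L_t(x_2,y)&\le Ce^{-cLt-|x_1-x_2|/\rho_t}\rho_t^{-2}\,\Gamma_t(x_1-y),\label{prod}\\
|k^L_t(x,y)-k^L_t(x',y)|&\le C\Big(\frac{1+|x-x'|}{\rho_t}\Big)^\delta\big(\Gamma_t(x-y)+\Gamma_t(x'-y)\big).\label{hold2}
\end{align}
The probability of a crossover before time $t$ is at most $CLt$, so
\begin{equation}\label{L1}
\|k^L_t(x,\cdot)-k_t(x',\cdot)\|_1\le CL\rho_t^2+C\Big(\frac{1+|x-x'|}{\rho_t}\Big)^\delta .
\end{equation}
Let $D=\min(\max(|x_1-x_2|,1),\sqrt T)$. By \eqref{prod}, times outside $[D^2,T]$ contribute $O(\|m\|_\infty)$ to $W_Lm(z)$. On $[D^2,T]$, we use \eqref{L1} and $k^L_t\le C\rho_t^{-2}$ to replace both kernels by $k_t(x_1,\cdot)$. This gives
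\begin{equation}\label{WK}
W_Lm(z)=(K_T-K_{D^2})m(x_1)+O(\|m\|_\infty).
\end{equation}

\subsection{A comparison principle}

Mal\'ecot's equation reads $\cN m+K_Tm=1$. We first show that it suffices to solve it approximately.

\begin{proposition}\label{prop:comp}
For every landscape, every $L\in(0,1]$ and every bounded Borel $m\ge0$,
\[
\sup_z|W_Lm(z)/p_L(z)-1|\le\|\cN m+K_Tm-1\|_\infty+C\|m\|_\infty .
\]
\end{proposition}

\begin{proof}
Let $\cI_L=\cL_L\otimes I+I\otimes\cL_L$ be the generator of two independent killed lineages. Let $\cG_L$ be the generator of the true pair, killed at coalescence or at the first crossover. For functions $F(y,z)$ and $f(z)$, define
\begin{align*}
\cC F(z)&=e^{-2L}\int b_y(x_1)b_y(x_2)F(y,z)\frac{dy}{\cN(y)},\\
\Lambda f(y,z)&=2e^L\big(\av{f(\cdot,x_2)}_y+\av{f(x_1,\cdot)}_y\big)-2e^{2L}f(z)-\av{f}_{y,y},
\end{align*}
where $\av{f}_{y,y}$ is the mean of $f$ over $B_y^2$. Write $\|F\|_*=\sup_y\sup_{z\in B_y^2}|F(y,z)|$.

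Events centred at $y$ involve lineage $i$ at rate $b_y(x_i)$, and both lineages at rate $2b_y(x_1)b_y(x_2)/\cN(y)$. When both are involved, they coalesce without crossover with probability $e^{-2L}/2$. With the same probability they jump without crossover to two independent uniform points of $B_y$. Collecting terms,
\begin{equation}\label{gen}
\cG_L=\cI_L-\cC\Lambda,\qquad-\cG_Lp_L=\cC1,\qquad-\cI_LW_Lm=\cC(\cN m).
\end{equation}
Both generators are bounded and kill at rate at least $cL$. Hence $-\cG_L$ and $-\cI_L$ have positive inverses on bounded functions. In particular,
\begin{equation}\label{maxp}
|(-\cG_L)^{-1}\cC F|\le\|F\|_*\,p_L .
\end{equation}
By \eqref{gen}, $-\cG_L(W_Lm-p_L)=\cC(\cN m+\Lambda W_Lm-1)$. By \eqref{WK} and \eqref{L1}, $W_Lm=K_Tm(y)+O(\|m\|_\infty)$ on $B_y^2$. Since $\Lambda1=1-2(e^L-1)^2$ and $K_Tm\le C\|m\|_\infty\log(1+T)$, it follows that $\|\Lambda W_Lm-K_Tm\|_*\le C\|m\|_\infty$. Now apply \eqref{maxp}.
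\end{proof}

\subsection{The effective coalescence rate}

Assume that $u\le1/N$, and set
\[
\eps_t=\frac1{N+\log(1+t)},\qquad g_t(y)=\int k_t(y,y')^2m_t(y')dy' .
\]
Then $\partial_tm_t=-g_tm_t$ and $\partial_t\eps_t=-\eps_t^2\rho_t^{-2}$. Moreover,
\begin{equation}\label{slow}
\eps_s\le\eps_t\big(1+2\log(\rho_t/\rho_s)\big)\qquad(s\le t).
\end{equation}
For $0\le\tau\le t$, define the residual $E_{\tau,t}=m_t/m_\tau+(K_t-K_\tau)m_t-1$. Put $c_1=c_0/4$.

\begin{lemma}\label{lem:flow}
For all $x,y$ and $0\le\tau\le t$,
\begin{gather}
\int\Gamma_t(x-y')m_t(y')dy'\le C\eps_t,\label{mup}\\
|E_{\tau,t}(y)|\le C\int_\tau^t\frac{m_t(y)}{m_s(y)}\,\eps_s^2\rho_s^{-2}ds\le C\eps_\tau.\label{res}
\end{gather}
Under \eqref{A} there is a constant $t_1\ge t_0$ such that
\begin{equation}\label{mlow}
\int_{B(x,c_1\sqrt t)}m_t\ge c\,t\,\eps_t\qquad(t\ge t_1).
\end{equation}
\end{lemma}

We deduce the theorem before proving the lemma.

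\begin{proof}[Proof of Theorem~\ref{thm:WM}]
Since $E_{0,T}=\cN m_T+K_Tm_T-1$, Proposition~\ref{prop:comp} bounds the relative error by $\|E_{0,T}\|_\infty+C\|m_T\|_\infty$. This is at most $C/N$, by \eqref{res} and $m_T\le m_0$.

Under \eqref{A}, \eqref{lower} and \eqref{mlow} give $g_t\ge a\eps_t\rho_t^{-2}$ for $t\ge t_1$, with some $a\in(0,1/2]$. Since $\eps_{t_1}\asymp\eps_0$, we obtain $m_T/m_s\le C(\eps_T/\eps_s)^a$ for all $0\le s\le T$. Therefore
\[
\|E_{0,T}\|_\infty+\|m_T\|_\infty\le C\eps_T^a\Big(\int_0^\infty\eps_s^{2-a}\rho_s^{-2}ds+\eps_0^{1-a}\Big)\le C\eps_T^aN^{a-1},
\]
which gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
\emph{Upper bound.} Fix $x$ and $t$, and let $M(s)=\int\Gamma_t(x-y)m_s(y)dy$, so that $M(s)\le C/N$. For $t_0\le s\le t$, tile the plane by squares $Q$ of diameter $c_0\sqrt s$. On $Q$ the weight $\Gamma_t(x-\cdot)$ is comparable to its infimum $\Gamma_Q$, and $\sum_Q\Gamma_Q\le C/s$. By \eqref{lower} and the Cauchy--Schwarz inequality,
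\[
-M'(s)\ge\frac c{s^2}\sum_Q\Gamma_Q\Big(\int_Qm_s\Big)^2\ge\frac cs\,M(s)^2 .
\]
Thus $1/M(t)\ge cN+c\log^+(t/t_0)$, which proves \eqref{mup}.

\emph{Residual.} By \eqref{hold2} and \eqref{mup},
\[
|g_t(y)-g_t(y')|\le C\eps_t\rho_t^{-2}\Big(\frac{1+|y-y'|}{\rho_t}\Big)^\delta .
\]
Using \eqref{upper}, $m_t\le m_s$, \eqref{mup} and \eqref{slow}, we also have
\begin{equation}\label{moment}
\int_0^t\!\!\int k_s(y,y')^2m_t(y')\Big(\frac{1+|y-y'|}{\rho_t}\Big)^\delta dy'ds\le C\rho_t^{-\delta}\int_0^t\eps_s\rho_s^{\delta-2}ds\le C\eps_t .
\end{equation}
Differentiating the residual and using \eqref{flow} gives
\[
\partial_tE_{\tau,t}(y)=-g_t(y)E_{\tau,t}(y)+\int_\tau^t\!\!\int k_s(y,y')^2m_t(y')\big(g_t(y)-g_t(y')\big)dy'ds .
\]
By the two preceding bounds, the last term is $O(\eps_t^2\rho_t^{-2})$. Since $E_{\tau,\tau}=0$, variation of constants yields \eqref{res}.

\emph{Lower bound.} By \eqref{res}, there is a constant $\tau$ such that $|E_{\tau,t}|\le1/4$ for all $t\ge\tau$. By \eqref{A}, and since $g_t\le C$, we have $m_\tau\ge c/N$. Hence $CNm_t+K_tm_t\ge3/4$. By \eqref{moment}, the points $y'$ with $|y'-y|>c_1\sqrt t/2$ contribute at most $C\eps_t$ to $K_tm_t(y)$, and $C\eps_t\le1/4$ for $t\ge t_1$ if $t_1$ is large. Discard these points and integrate over $y\in B(x,c_1\sqrt t/2)$. Since $\int k_s(y,y')^2dy\le C\rho_s^{-2}$, we get
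\[
ct\le C\big(N+\log(1+t)\big)\int_{B(x,c_1\sqrt t)}m_t .\qedhere
\]
\end{proof}

We record two consequences. First, for all $t\ge0$,
\begin{equation}\label{mT}
\int\Gamma_t(x-y)m_T(y)dy\le C\eps_{t\wedge T}.
\end{equation}
This follows from \eqref{mup}, by monotonicity if $t\le T$ and by tiling with squares of side $\rho_T$ if $t>T$. Second, if $1\le D\le\min(1+|x_1-x_2|,\sqrt T)$, then \eqref{prod}, \eqref{mT} and \eqref{slow} give
\begin{equation}\label{Wup}
W_Lm_T(z)\le C\eps_{D^2}\big(1+\log(T/D^2)\big)\le C\eps_T\sqrt T/D .
\end{equation}

\section{The expected number of segments}\label{app:seg}

Assume \eqref{A}. Write $\eps=\eps_T$, $W=W_Lm_T$, $\tW=\tW_Lm_T$ and $w=-\partial_Lp_L$. We take $L$ small enough that $W/2\le p_L\le2W$.

For $f\ge0$ we have $\E_xf(\xi_t)\le C\int k_t(x,y)\sup_{B_y}f\,dy$, because $\lambda\ge c$. Hence, for $D\ge1$,
\begin{equation}\label{law}
\PP_x(\xi_t\in B(x',D))\le CD^2\rho_t^{-2},\qquad\E_x|\xi_t-x|\le C\rho_t .
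\end{equation}
The first of these is the bound assumed in \cite{FRC}. Decomposing at the last jump,
\[
e^{t\cL_L}f(x)=e^{-t\lambda(x)}f(x)+\int_0^t\!\!\int k^L_s(x,y)\av{e^{-(t-s)\lambda}f}_y\,dy\,ds .
\]
Applying this and \eqref{hold2} in each coordinate, we obtain
\begin{equation}\label{TV}
|e^{t\cI_L}f(z)-e^{t\cI_L}f(z')|\le C\|f\|_\infty\Big(\frac{1+|z-z'|}{\rho_t}\Big)^\delta .
\end{equation}

\subsection{Pairs that are unlikely to coalesce}

\begin{lemma}\label{lem:der}
(i) $\tW\le C\eps T$ and $|\tW(z)-\tW(z')|\le C\eps T\big((1+|z-z'|)/\sqrt T\big)^\delta$.

(ii) $\tW(z)\ge c\eps T$ if $|x_1-x_2|\le c_1\sqrt T$, and $\tW\ge cT\min(W,\eps)$ everywhere.

(iii) $w=(1+o(1)+O(p_L))\tW$, uniformly as $L\to0$.
\end{lemma}

\begin{proof}
(i) The operator $\cB=-\partial_L\cI_L$ is positive and bounded, and has range at most $2R$. Differentiating \eqref{gen} in $L$ gives
\begin{equation}\label{deriv}
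\tW=v+2W,\quad\text{where }v=(-\cI_L)^{-1}\cB W,\qquad\text{and}\qquad-\cG_Lw=\cB p_L+\cC F,
\end{equation}
with $\|F\|_*\le C$. By \eqref{Wup}, $\cB W\le C\eps\big(1+\sqrt T/(1+|x_1-x_2|)\big)$. By \eqref{law}, $\E_x[(1+|\xi_s-x'|)^{-1}]\le C/\rho_s$. Using the killing on one half of $[0,s]$ and this bound on the other half,
\[
\|e^{s\cI_L}\cB W\|_\infty\le C\eps\,e^{-cs/T}\big(1+\sqrt{T/s}\big).
\]
Integrating in $s$ gives $v\le C\eps T$. Applying \eqref{TV} at time $s/2$ to $e^{s\cI_L/2}\cB W$ and then integrating gives the H\"older bound for $v$. Since $W\le C\eps\sqrt T$, both bounds pass to $\tW$.

(ii) The map $L'\mapsto W_{L'}m_T$ is a Laplace transform, hence convex. So $\tW\ge(W_Lm_T-W_{AL}m_T)/(AL)$ for $A>1$. Suppose that $|x_1-x_2|\le c_1\sqrt T$. For $t\in[T/2,T]$ and $y\in B(x_1,c_1\sqrt T)$, \eqref{lower} gives $k^L_t(x_i,y)\ge c/T$. If $A$ is a large constant, \eqref{upper} then gives $k^{AL}_t(x_i,y)\le\frac12k^L_t(x_i,y)$. As $k^{AL}\le k^L$ everywhere, \eqref{mlow} yields $\tW(z)\ge c\eps T$.

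On $\{|x_1-x_2|>c_1\sqrt T\}$ we have $\cI_LW=0$ and $\cI_L\tW\le0$. Two independent lineages leave this set at a separation of at least $c_1\sqrt T-2R$. At such a point $W\le C\eps\le C\tW/T$, by \eqref{Wup} and the bound just proved. By optional stopping, $W\le C\tW/T$ throughout the set.

(iii) Theorem~\ref{thm:WM}, \eqref{deriv} and \eqref{maxp} give $w=(1+o(1))(-\cG_L)^{-1}\cB W+O(p_L)$. Moreover,
\[
(-\cG_L)^{-1}\cB W=v-(-\cG_L)^{-1}\cC\Lambda v=v+O(\eps Tp_L).
\]
By (ii) and $W\le C\eps\sqrt T$,
\begin{equation}\label{negl}
W\le C\tW/\sqrt T,\qquad\eps TW\le C(W+\eps)\tW .
\end{equation}
The claim follows, since $v=\tW-2W$.
\end{proof}

\subsection{Nearby pairs}

When $p_L$ is not small, we first let the lineages separate. Let $Z=(Z^1,Z^2)$ be the pair of lineages at one locus, and let $\zeta$ be its coalescence time. Let $\tau$ be an independent exponential time of mean $t\ge1$. The expected number of involvements before $\tau$ is $O(t)$. The functions $1-e^{-Lj}$ and $je^{-Lj}$ of $j\ge0$ vanish at $0$, and have Lipschitz constants $L$ and $1$. So \eqref{laplace} and the Markov property give
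\begin{equation}\label{markov}
\begin{aligned}
1-p_L(z)&=\E_z[1-p_L(Z_\tau);\,\zeta>\tau]+O(Lt),\\
w(z)&=\E_z[w(Z_\tau);\,\zeta>\tau]+O(t).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:sep}
(i) For $D\ge1$, $\PP_z(\zeta>\tau,\,|Z^1_\tau-Z^2_\tau|\le D)\le C(Dt^{-1/2}+t^{-\delta/2})$.

(ii) There is a constant $\nu>0$ such that $1-p_L(z)\ge c(\log T)^{-\nu}$ for all $z$ and all small $L$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:seg}]
If $N\ge(\log T)^2$ or $|x_1-x_2|>c_1\sqrt T$, then $p_L(z)=o(1)$ by \eqref{Wup}, and the first formula follows from Lemma~\ref{lem:der}(iii). Otherwise $\eps\ge c(\log T)^{-2}$ and $\tW(z)\ge c\eps T$. In this case take $M=(\log T)^{\nu+3}$ and $t=T/M^4$, and let
\[
\Omega=\{\zeta>\tau,\ |Z^1_\tau-Z^2_\tau|>\sqrt t/M,\ |Z_\tau-z|\le M\sqrt t\}.
\]
By Lemma~\ref{lem:sep}(i) and \eqref{law}, $\PP_z(\{\zeta>\tau\}\setminus\Omega)\le C/M$. On $\Omega$ we have $p_L(Z_\tau)=o(1)$ by \eqref{Wup}, and so $w(Z_\tau)=(1+o(1))\tW(z)$ by Lemma~\ref{lem:der}. Since $w\le T$ everywhere, \eqref{markov} becomes
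\begin{align*}
1-p_L(z)&=(1+o(1))\PP_z(\Omega)+O(1/M),\\
w(z)&=(1+o(1))\tW(z)\PP_z(\Omega)+O(T/M).
\end{align*}
By Lemma~\ref{lem:sep}(ii), $1/M=o(\eps(1-p_L(z)))$. Hence $w\sim(1-p_L)\tW$. The second formula follows from \eqref{count}, because $p_L=o(w)$ by \eqref{negl} and Lemma~\ref{lem:sep}(ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
(i) We use the first identity of \eqref{gen} with $L=0$, for which $\Lambda1=1$. Let $f=\mathbf 1_{\{|x_1-x_2|\le D\}}$ and $v_0=(1-t\cI_0)^{-1}f$. By \eqref{law}, $0\le v_0\le C\E[D/\rho_\tau]\le CDt^{-1/2}$. By \eqref{TV}, the oscillation of $v_0$ on each $B_y^2$ is $O(t^{-\delta/2})$. Thus $v_1=v_0+Ct^{-\delta/2}$ satisfies $\Lambda v_1(y,\cdot)\ge0$ on $B_y^2$ if $C$ is large. Then $(1-t\cG_0)v_1\ge(1-t\cI_0)v_1\ge f$, and so $(1-t\cG_0)^{-1}f\le v_1$.

(ii) Fix a small $\kappa\in(0,\delta/2]$. For large $t$, put $L=t^{-1-\kappa}$, $L'=t^{-1-2\kappa}$ and $D=t^{1/2-\kappa}$. At separations larger than $D$, \eqref{Wup} gives $p_{L'}\le C(1+4\kappa\log t)/\log t\le1/2$. Using (i), and \eqref{markov} for both $L'$ and $L$, we get
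\[
1-p_{L'}(z)\ge\tfrac12\PP_z(\zeta>\tau)-Ct^{-\kappa}\ge\tfrac12(1-p_L(z))-CL^{\kappa/2}.
\]
Here $L'=L^\beta$ with $\beta=(1+2\kappa)/(1+\kappa)>1$. Let $L_j=L_0^{\beta^j}$. Choose the constant $L_0$ so small that $C\sum_j2^{j+1}L_j^{\kappa/2}\le1/4$, and that $p_{L_0}(z)\le1/2$ whenever $|x_1-x_2|\ge L_0^{-1/2}$. For such $z$, iteration gives $1-p_{L_j}(z)\ge2^{-j-2}$. Since $1-p_L$ increases with $L$, this proves (ii) for these $z$, with $\nu=\log2/\log\beta$.

From any other $z$, the lineages reach separation $L_0^{-1/2}$ before coalescing with probability at least $c$. Indeed, with probability at least $c$, the next event involving either lineage has the following three properties. It is centred within $r_0/4$ of $x_1$. It moves the first lineage by at least $5r_0/8$ in the direction away from $x_2$. If it involves the second lineage, it sends it to the other parent, within $r_0/8$ of $x_2$. Such an event increases the separation by at least $r_0/2$, and a bounded number of them suffices. We conclude by the strong Markov property.
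\end{proof}

\section{Diffusion approximation}\label{app:diff}

We prove Theorem~\ref{thm:diff}. Here constants may also depend on $\gamma$ and on test functions. Write $T=1/L_n$ and $\eps=\eps_T$. Passing to a subsequence, we may assume that $N_n\eps\to\chi\in[0,1]$. Then $\eps\log T\to1-\chi$ and, uniformly in space,
\[
\eps\cN_n^{\rm eff}\to F:=\chi\bar\cN+\frac{1-\chi}{4\pi\bar\sigma^2},\qquad\text{where }\bar\cN=\frac2{\upsilon\pi\bar r^2}.
\]
The function $F$ is bounded above and away from zero. Let $\mu_n(dy)=\eps^{-1}m_T(d_ny)\,dy$.

\begin{lemma}\label{lem:vague}
We have $\sup_{n,y}\mu_n(B(y,1))<\infty$, and $\mu_n\to dy/F(y)$ vaguely.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
For $\gamma'>0$, put $L'=\gamma'/d_n^2$ and $k^{(n)}_t(x,y)=d_n^2k^{L'}_{d_n^2t}(d_nx,d_ny)$. Then
\[
\eps^{-1}W_{L'}m_T(d_nz)=\int_0^\infty\!\!\int k^{(n)}_t(x_1,y)k^{(n)}_t(x_2,y)\,\mu_n(dy)\,dt .
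\]
By Lemma~\ref{lem:llt}(i), Lemma~\ref{lem:vague} and \eqref{upper}, the inner integral converges to
\[
e^{-2\gamma't}\int q_t(x_1,y)q_t(x_2,y)F(y)^{-1}dy .
\]
By \eqref{prod}, \eqref{mT} and \eqref{slow}, with $t'=t+d_n^{-2}$, it is at most
\[
C\,\frac{1+\log^+(1/t')}{t'}\,e^{-c\gamma't-|x_1-x_2|/\sqrt{t'}} .
\]
This is $O(e^{-c\gamma't})$ when $|x_1-x_2|$ is bounded below, so dominated convergence applies. The argument allows $z$ and $\gamma'$ to vary along convergent sequences, so the convergence is locally uniform. With Theorem~\ref{thm:WM}, this proves \eqref{diff1}.

The functions $\gamma'\mapsto\eps^{-1}W_{L'}m_T(d_nz)$ are convex and have a smooth limit, so their derivatives converge. Therefore, for $x_1\ne x_2$,
\[
\frac{\tW_{L_n}m_T(d_nz)}{\eps d_n^2}\to\int_0^\infty\!\!\int2te^{-2\gamma t}q_t(x_1,y)q_t(x_2,y)F(y)^{-1}dy\,dt .
\]
The right-hand side is continuous and positive on $\R^2\times\R^2$. By Lemma~\ref{lem:der}(i), the convergence is therefore locally uniform on the whole space. Theorem~\ref{thm:seg} now gives \eqref{diff2}.

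Finally, $p_{L_n}(d_nz)\le C\eps(1+|x_1-x_2|^{-1})$ by \eqref{Wup}, and $\E_{d_nz}[N_{\ge L_n}]\le CG\eps T$ by Theorem~\ref{thm:seg} and Lemma~\ref{lem:der}(i). The averaged statements follow by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vague}]
For $\beta\in(0,1]$, put $t=T^\beta$ and $\ell_n=\sqrt t/d_n$. Since $\eps_t\le\eps/\beta$, \eqref{mT} gives
\begin{equation}\label{ui}
\mu_n(B(y,\ell_n))\le C\ell_n^2/\beta .
\end{equation}
Taking $\beta=1$ gives the first claim. Taking $\beta=1/2$ shows that any vague limit point has a bounded density $\mu$. We work along a subsequence converging to it.

The proof of Theorem~\ref{thm:WM} shows that $(\cN m_T+K_Tm_T)(d_ny)\to1$ uniformly in $y$. We integrate this against $\varphi\in C_c(\R^2)$. The functions $N_nm_T(d_n\,\cdot)$ are uniformly bounded, so they converge to $\chi\mu$ weak-$*$ in $L^\infty$. Hence the first term contributes $\chi\int\varphi\bar\cN\mu$ in the limit.

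In the second term, times below $1$ contribute $O(\eps)$. Substituting $t=T^\beta$, the remainder equals
\[
\eps\log T\int_0^1\!\!\int\Psi_{n,\beta}\,d\mu_n\,d\beta,\qquad\Psi_{n,\beta}(y')=t\int\varphi(x/d_n)\,k_t(x,d_ny')^2dx .
\]
By \eqref{upper}, $|\Psi_{n,\beta}(y')|\le Ce^{-c|y'|}$. So the integral against $\mu_n$ is bounded uniformly in $n$ and $\beta$.

Fix $\beta\in(0,1)$, so that $\ell_n\to0$. At a Lebesgue point $y$ of $\bar r$, we have $\bar r(y+\ell_n\,\cdot)\to\bar r(y)$ locally in measure. Apply Lemma~\ref{lem:llt}(i) at scale $\sqrt t$ around $d_ny$, and control the tails by \eqref{upper}. This shows that $\Psi_{n,\beta}(y')\to\Psi(y):=\varphi(y)/(4\pi\bar\sigma^2(y))$, uniformly for $y'\in B(y,\ell_n)$. By Fubini's theorem, \eqref{ui} and dominated convergence,
\[
\int\Psi_{n,\beta}\,d\mu_n=\int\frac1{\pi\ell_n^2}\int_{B(y,\ell_n)}\Psi_{n,\beta}\,d\mu_n\,dy=\int\Psi(y)\frac{\mu_n(B(y,\ell_n))}{\pi\ell_n^2}dy+o(1).
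\]
The last quotient is bounded and converges weak-$*$ to $\mu$, so the limit is $\int\Psi\mu$. Adding the two terms gives $\int\varphi F\mu=\int\varphi$. Hence $\mu=1/F$.
\end{proof}

\section{The straight interface}\label{app:half}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Keeping only the factor of index $\alpha$ in $H$ gives $\mu_\alpha\le C(n_\alpha+S)^{-\min(\theta_\alpha,1)}$. Under \eqref{A}, $H(s)\le C((N+[s])/(N+S))^\theta$, and $\theta\ge1$ by Proposition~\ref{prop:theta}. These give the two bounds on $\eta$. Note also that $\mu_\alpha$ is $C\eta$-Lipschitz.

Let $y\in\HH_\alpha$, $\ell\in[0,S]$ and $s=\max(\ell,[\log|y^{(1)}|])$. We claim that
\begin{equation}\label{claim}
(K_T-K_{e^{2\ell}})m^*(y)=1-H(s)\frac{n_\alpha+\ell}{n_\alpha+s}+O(\eta).
\end{equation}
By Lemma~\ref{lem:llt}(ii), $k_t$ may be replaced by $q_t$ on any part of $[1,T]$ at a cost of $O(\eta)$. We split the time integral at $e^{2s}$.

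The range $[e^{2\ell},e^{2s}]$ matters only if $s>\ell$. In that case $|y^{(1)}|\ge e^s$, $m^*(y)=\mu_\alpha(s)$, and $|m^*(y')-m^*(y)|\le C\eta e^{-s}|y'-y|$ for all $y'$. The diffusion is Brownian until it hits the interface. So $q_t(y,\cdot)$ is within $C\sqrt t\,e^{-s}$, in $L^1$, of the Gaussian density of variance $\sigma_\alpha^2t$ centred at $y$. Hence
\[
\int q_t(y,y')^2m^*(y')dy'=\frac{\mu_\alpha(s)}{4\pi\sigma_\alpha^2t}+O(\eta e^{-s}t^{-1/2}),
\]
and this range contributes $H(s)(s-\ell)/(n_\alpha+s)+O(\eta)$.

The range $[e^{2s},T]$ matters only if $s<S$, and then $|y^{(1)}|\le e^s$. By \eqref{L1}, we may move $y$ to the interface at a cost of $O(\eta)$. Put $t=e^{2v}$ and use the scale invariance of $q$. The contribution becomes
\[
2\sum_{\alpha'}\int_{\HH_{\alpha'}}q_1(0,x)^2\int_s^S\mu_{\alpha'}(v+\log|x^{(1)}|)\,dv\,dx .
\]
Removing the shift $\log|x^{(1)}|$ changes the inner integral by at most $2\eta\,\big|\log|x^{(1)}|\big|$, which is integrable against $q_1(0,x)^2$. Up to $O(\eta)$, we are left with
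\[
\int_s^SH(v)\sum_{\alpha'}\frac{\theta_{\alpha'}}{n_{\alpha'}+v}\,dv=\int_s^SH'(v)dv=1-H(s).
\]
Adding the two contributions proves \eqref{claim}.

Take $\ell=0$. Since $\cN(y)m^*(y)=H(s)n_\alpha/(n_\alpha+s)$ and $K_1m^*=O(\eta)$, we get $\cN m^*+K_Tm^*=1+O(\eta)$. Proposition~\ref{prop:comp} gives \eqref{half1}. Then \eqref{half2} follows from \eqref{WK} and \eqref{claim}.

For the last statement, apply Theorem~\ref{thm:seg} and \eqref{diff2} with $d_n=L_n^{-1/2}$. Both rescaled sampling points tend to $0$, and $\cN_n^{\rm eff}\sim\log(1/L_n)/(4\pi\sigma_\alpha^2)$ on $\HH_\alpha$. Therefore
\[
\partial_L\log(1-p_L(z))\sim\frac1{L\log(1/L)}\int_0^\infty2te^{-2t}\,\frac\theta t\,dt=\frac\theta{L\log(1/L)} .
\]
Integrating in $L$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
Let $\hat q_t(x,\xi)$ be the Fourier transform of $q_t(0,(x,\cdot))$ along the interface, and let $F_\alpha(t,\xi)=\int_{\alpha x>0}|\hat q_t(x,\xi)|^2dx$. By scaling, $F_\alpha(t,1)=t^{-1/2}F_\alpha(1,\sqrt t)$. Plancherel's theorem gives
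\[
\theta_\alpha=2\sigma_\alpha^2\int_\R F_\alpha(1,\xi)d\xi=2\sigma_\alpha^2\int_0^\infty F_\alpha(t,1)dt .
\]
The function $f(x)=\int_0^\infty e^{-i\omega t/2}\hat q_t(x,1)dt$ is the decaying solution of $(i\omega+\sigma^2)f-(\sigma^2f')'=2\delta_0$. Thus, for $\alpha x>0$,
\[
f(x)=\frac{2e^{-\nu_\alpha|x|}}{\sigma_+^2\nu_++\sigma_-^2\nu_-},\qquad\nu_\alpha=\sqrt{1+i\omega/\sigma_\alpha^2}.
\]
By Plancherel's theorem in $t$,
\[
\theta_\alpha=\frac1\pi\int_\R\frac{\sigma_\alpha^2\,d\omega}{\operatorname{Re}\nu_\alpha\,|\sigma_+^2\nu_++\sigma_-^2\nu_-|^2}.
\]
Replacing $\omega$ by $\sigma_\alpha^2\omega$ gives \eqref{theta}.

Write \eqref{theta} as $\theta_\alpha=2\int|1+Y_\alpha|^{-2}d\varpi$, where
\[
Y_\alpha=\frac{\sqrt{\varrho_\alpha^2+i\varrho_\alpha\omega}}{\sqrt{1+i\omega}},\qquad\varpi(d\omega)=\frac{d\omega}{2\pi|1+i\omega|\operatorname{Re}\sqrt{1+i\omega}}.
\]
The substitution $\omega=\sinh2v$ turns $\varpi$ into $dv/(\pi\cosh v)$, a probability measure. This gives $\theta=1$ when $r_+=r_-$.

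Suppose that $r_+\ne r_-$. Put $X_\alpha=|Y_\alpha|$, $P=X_+X_-$, $\Sigma=X_++X_-$, $x=1/(1+\omega^2)$ and $\Delta=\varrho_+^2+\varrho_-^2-2>0$. Since $X_\alpha^4=x\varrho_\alpha^4+(1-x)\varrho_\alpha^2$ and $\varrho_+\varrho_-=1$,
\[
Q:=P^4-1=x(1-x)\Delta\ge0,\qquad X_+^4+X_-^4=2+(1+3x)\Delta+x\Delta^2 .
\]
As $\operatorname{Re}Y_\alpha>0$ and $P\ge1$, we have $\sum_\alpha|1+Y_\alpha|^{-2}<\sum_\alpha(1+X_\alpha^2)^{-1}\le1$. Hence $\theta<2$.

For the lower bound, note that $1+3x\ge9x(1-x)$ and $x>5x^2(1-x)^2$. Writing $P=1+h$, we have $Q\ge4h+6h^2$, and so
\begin{align*}
(\Sigma^2-2P)^2-2P^2&=X_+^4+X_-^4>2+9Q+5Q^2\\
&\ge2+36h+134h^2+180h^3+81h^4=\big((3P-1)^2-2P\big)^2-2P^2 .
\end{align*}
Hence $\Sigma>3P-1$. It follows that
\[
2\sum_\alpha(1+X_\alpha)^2-\prod_\alpha(1+X_\alpha)^2=(\Sigma-P+1)^2-2P^2-4P+2>2(P-1)^2\ge0 .
\]
Thus $\sum_\alpha|1+Y_\alpha|^{-2}\ge\sum_\alpha(1+X_\alpha)^{-2}>1/2$, and $\theta>1$.
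\end{proof}

\section{Estimates for a single lineage}\label{app:one}

Let $(\cdot,\cdot)$ be the inner product of $L^2(\R^2)$. The jump kernel $\Phi(x,x')=\int b_y(x)b_y(x')dy$ is symmetric, and $c\mathbf 1_{|x-x'|\le r_0}\le\Phi\le C\mathbf 1_{|x-x'|\le2R}$. Set
\[
\cE(f,g)=-(\cL_0f,g)=\tfrac12\iint\Phi(x,x')(f(x)-f(x'))(g(x)-g(x'))\,dx\,dx',
\]
and $\cE(f)=\cE(f,f)$. Plancherel's theorem and a direct expansion give
\begin{gather}
\cE(f)\ge c\int\min(|\xi|,1)^2|\hat f(\xi)|^2d\xi,\label{coer}\\
\cE(\chi f)=\cE(\chi^2f,f)+\tfrac12\iint\Phi(x,x')f(x)f(x')(\chi(x)-\chi(x'))^2dx\,dx'.\label{cut}
\end{gather}
The operator $\cL_L$ is bounded and self-adjoint. Its semigroup has norm at most $e^{-cLt}$ on $L^\infty$, and hence on $L^1$ and $L^2$.

\subsection{Heat kernel bounds}

\begin{proof}[Proof of Lemma~\ref{lem:heat}]
\emph{Upper bound.} First let $f_t=e^{t\cL_0}b_y$, so that $\|f_t\|_1=1$ and $\|f_t\|_2\le C$. By \eqref{coer}, $\|f_t\|_2^2\le Cs^2+Cs^{-2}\cE(f_t)$ for $s\in(0,1]$. Taking $s=c\|f_t\|_2$ gives $\cE(f_t)\ge c\|f_t\|_2^4$. Since $\partial_t\|f_t\|_2^2=-2\cE(f_t)$, we get $\|f_t\|_2^2\le C\rho_t^{-2}$.

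Let $\psi(x)=4|x-y|/\rho_t$ and $X(t)=\|e^\psi f_t\|_2^2$. This is finite because the jumps and their rates are bounded. By \eqref{cut}, $\cE(e^{2\psi}f_t,f_t)\ge-C\rho_t^{-2}X$. As $2\partial_t\psi=-\rho_t^{-2}\psi$,
\[
X'\le\rho_t^{-2}\int(C-\psi)e^{2\psi}f_t^2\le\rho_t^{-2}\big(-2X+C\|f_t\|_2^2\big).
\]
Hence $(\rho_t^4X)'\le C$, and $X\le C\rho_t^{-2}$.

Now let $f_t=e^{t\cL_L}b_y$, and consider the symmetric kernel
\[
\bar k_t(y',y)=\av{f_t}_{y'}=(e^{t\cL_L/2}b_{y'},e^{t\cL_L/2}b_y).
\]
By the Cauchy--Schwarz inequality, it is bounded both by $C\rho_t^{-2}e^{-4|y-y'|/\rho_t}$ and by $Ce^{-cLt}\rho_t^{-2}$. So it satisfies \eqref{upper}. By the spectral theorem, $\|\cL_Le^{t\cL_L/3}\|_{2\to2}\le C\rho_t^{-2}$, which gives $|\partial_t\bar k_t|\le C\rho_t^{-4}$. Decomposing at the first jump,
\[
f_t(x)=e^{-t\lambda(x)}b_y(x)+e^{-L}\int_0^te^{-s\lambda(x)}\int b_{y'}(x)\bar k_{t-s}(y',y)\,dy'ds .
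\]
Since $\lambda\ge c$, this proves \eqref{upper} and $\|\partial_tf_t\|_\infty\le C\rho_t^{-4}$. Using $Le^{-cLt}\le C\rho_t^{-2}$ and $\|f_t\|_1\le1$, we deduce
\begin{equation}\label{Lf}
\|\cL_0f_t\|_\infty\le\|\partial_tf_t\|_\infty+CL\|f_t\|_\infty\le C\rho_t^{-4},\qquad\cE(f_t)\le C\rho_t^{-4}.
\end{equation}

\emph{H\"older bound.} Let $s\ge2R$, and let $U$ be a rectangle with sides in $[s,8s]$. If $f_U$ denotes the mean of $f$ on $U$, then
\begin{equation}\label{poinc}
\int_U(f-f_U)^2\le Cs^2\iint_{U\times U}\Phi(x,x')(f(x)-f(x'))^2dx\,dx'.
\end{equation}
To see this, cut the segment $[x,x']$ into $n=\lceil12s/r_0\rceil$ equal pieces $[x_j,x_{j+1}]$. Use $(f(x)-f(x'))^2\le n\sum_j(f(x_j)-f(x_{j+1}))^2$, and note that $(x,x')\mapsto(x_j,x_{j+1})$ has Jacobian $n^{-2}$. Let $Q_s$ be the square of half-side $s$ about an arbitrary point. Then \eqref{poinc} also holds for $U=Q_{4s}\setminus Q_s$, which is a union of four such rectangles with overlaps of area $9s^2$.

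Write $f=f_t$, $\rho=\rho_t$ and $I(s)=\int_{Q_s}\int\Phi(x,x')(f(x)-f(x'))^2dx'dx$. Let $\chi$ be $1/s$-Lipschitz with values in $[0,1]$, equal to $1$ on $Q_{2s}$ and to $0$ outside $Q_{3s}$. Apply \eqref{cut} to $f-f_U$, with $U=Q_{4s}\setminus Q_s$. The last integrand in \eqref{cut} is supported in $U\times U$. So \eqref{upper}, \eqref{Lf} and \eqref{poinc} give
\[
I(s)\le Cs^2\rho^{-6}+Cs^{-2}\int_U(f-f_U)^2\le Cs^2\rho^{-6}+C\big(I(4s)-I(s)\big).
\]
Thus $I(s)\le\vartheta I(4s)+Cs^2\rho^{-6}$ for a constant $\vartheta<1$. Choose $\delta\le1/4$ with $\vartheta4^{4\delta}<1$. Since $I\le C\rho^{-4}$, iteration gives $I(s)\le C\rho^{-4}(s/\rho)^{4\delta}$ for all $s\ge2R$.

By \eqref{poinc}, the mean of $|f-f_{Q_s}|$ on $Q_s$ is at most $C\rho^{-2}(s/\rho)^{2\delta}$. Telescoping over dyadic values of $s$ gives
\[
|\av{f}_x-\av{f}_{x'}|\le C\rho^{-2}\big((1+|x-x'|)/\rho\big)^{2\delta}.
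\]
By symmetry, $\bar k_t$ satisfies \eqref{holder}. Finally, $\lambda(x)f(x)=\int b_{y'}(x)\av{f}_{y'}dy'-\cL_0f(x)$, so $|f(x)-\bar k_t(x,y)|\le C\rho^{-2-2\delta}$. This proves \eqref{holder}.

\emph{Lower bound.} If $Lt\le1$, then $\|f_{t/2}\|_1\ge e^{-CLt}\ge c$. By \eqref{upper}, half of this mass lies in $B(y,C\rho_t)$. Hence $\bar k_t(y,y)=\|f_{t/2}\|_2^2\ge c\rho_t^{-2}$. The last two bounds of the previous step now give \eqref{lower}, for $c_0$ small and $t_0$ large.
\end{proof}

\subsection{Local limit theorem}

\begin{proof}[Proof of Lemma~\ref{lem:llt}]
Write $D=d_n$ and $L=L_n$, and rescale space by $D$ and time by $D^2$. Let $\nabla_hf(x)=D(f(x+h/D)-f(x))$ and $\Phi_D(x,h)=\Phi(Dx,Dx+h)$. Let $S_Df(y)$ be the mean of $f$ on $B(y,r_n(Dy)/D)$. The rescaled generator has the form
\[
\cE_D(f,g)+\gamma_D(S_Df,S_Dg),\qquad\cE_D(f,g)=\tfrac12\iint\Phi_D\,\nabla_hf\,\nabla_hg\,dh\,dx,
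\]
where $\gamma_D=D^2(1-e^{-L})\to\gamma$. By Jensen's inequality and \eqref{coer},
\begin{equation}\label{SD}
D^2\|S_Dg-g\|_2^2\le C\|\min(|\xi|,D)\hat g\|_2^2\le C\cE_D(g).
\end{equation}
Also $\cE_D(f)\le C\|\nabla f\|_2^2$ for $f\in H^1$.

\emph{Consistency.} Let $\Phi^s(h)=|B(0,s)\cap B(h,s)|/(\pi s^2)^2$. This is a probability density with covariance $(s^2/2)I$. By continuity of translations in $L^1_{\rm loc}$, $r_n(Dx+y)\to\bar r(x)$ locally in measure in $(x,y)$. It follows that $\Phi_D(x,h)\to\Phi^{\bar r(x)}(h)$ locally in measure. For $f$ in the $L^2$ domain of $\cA$, put $U(x,h)=\Phi^{\bar r(x)}(h)\,h\cdot\nabla f(x)$ and
\[
\omega_D(f)=\|\Phi_D\nabla_hf-U\|_2+\|\min(|\xi|/D,1)\hat U\|_2+D^{-1}\|\cA f\|_2 .
\]
The Fourier transform is in $x$, and the first two norms are over both variables. Then $\omega_D(f)\to0$, and $\omega_D(f)\le C(\|\nabla f\|_2+\|\cA f\|_2)$.

Let $\Pi$ be the Fourier projection onto $\{|\xi|\le D\}$. For $g\in L^2$ we have $\frac12\iint U\,h\cdot\nabla\Pi g=-(\cA f,\Pi g)$. For $|h|\le2R$, the symbol of $\nabla_h-h\cdot\nabla\Pi$ is bounded by $C\min(|\xi|/D,1)\min(|\xi|,D)$. Moreover, $\|g-\Pi g\|_2\le CD^{-1}\cE_D(g)^{1/2}$. Therefore
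\begin{equation}\label{cons}
|\cE_D(f,g)+(\cA f,g)|\le C\omega_D(f)\,\cE_D(g)^{1/2}.
\end{equation}

\emph{Proof of (i).} Take $\varphi\in C_c^\infty$ and $f_t=e^{-\gamma t}P_t\varphi$. Let $F_t$ be the image of $\varphi$ under the rescaled semigroup, and let $g_t=F_t-f_t$. Then
\[
\tfrac12\partial_t\|g\|_2^2+\cE_D(g)\le|\cE_D(f,g)+(\cA f,g)|+|\gamma_D(S_Df,S_Dg)-\gamma(f,g)| .
\]
By \eqref{SD} and $\|g\|_2\le2\|\varphi\|_2$, the last term is $o(1)(1+\cE_D(g)^{1/2})$. It vanishes if $L=\gamma=0$. Using \eqref{cons} and absorbing $\cE_D(g)$, we get
\begin{equation}\label{L2}
\|g_t\|_2^2\le C\int_0^t\omega_D(f_s)^2ds+o(1).
\end{equation}
By the spectral theorem,
\[
\int_0^t(\|\nabla f_s\|_2^2+\|\cA f_s\|_2^2)ds\le C(1+t)\|\nabla\varphi\|_2^2 .
\]
Hence $g_t\to0$ in $L^2$, by dominated convergence. By symmetry of the semigroup and \eqref{SD},
\[
\int\varphi(x)\,D^2k^L_{D^2t}(Dx,D\,\cdot)\,dx=e^{-L}S_DF_t\to e^{-\gamma t}P_t\varphi\quad\text{in }L^2 .
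\]
By \eqref{upper} and \eqref{holder}, the rescaled kernels are bounded and asymptotically equicontinuous. They therefore converge locally uniformly.

\emph{Proof of (ii).} Here $L=0$, and $\Phi_D(x,h)=\Phi^{\bar r(x)}(h)$ unless $|x^{(1)}|\le R/D$. Let $f$ be in the domain of $\cA$, and put $M=\|\nabla f\|_2+\|\cA f\|_2$. Tangential difference quotients give $\|\nabla\partial_2f\|_2\le CM$, and the equation then bounds $\partial_1^2f$ on each half-plane. Thus $\|\nabla f\|_{H^1(\HH_\pm)}\le CM$.

By the trace inequality, the $L^2$ norm of $\nabla f$ on a vertical strip of width $s$ is at most $CM\sqrt s$. So a translation of length $s\le C$ changes $\mathbf 1_{\HH_\pm}\nabla f$ by at most $CM\sqrt s$ in $L^2$. Since
\[
\|\min(|\xi|/D,1)\hat U\|_2^2\le C\int_{|y|\le1}\|U(\cdot+y/D,\cdot)-U\|_2^2\,dy,
\]
we obtain $\omega_D(f)\le CMD^{-1/2}$ for $D\ge1$. Then \eqref{L2} and \eqref{SD} give $\|S_DF_1-P_1\varphi\|_2\le CD^{-1/2}\|\nabla\varphi\|_2$.

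Now test both variables against mollifiers of width $s=D^{-1/8}$. By \eqref{holder} and the H\"older continuity of $q_1$,
\[
|D^2k_{D^2}(Dx,Dy)-q_1(x,y)|\le Cs^c+CD^{-1/2}s^{-3}\le CD^{-c}.
\]
By scale invariance of $q$, this means that $|k_t-q_t|\le Ct^{-1-c}$ for $t\ge1$. We also have $|k_t-q_t|(x,y)\le Ct^{-1}e^{-|x-y|/\sqrt t}$. Integrating the geometric mean of these two bounds proves (ii).
\end{proof}

\end{document}
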